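# A short proof of the generalized cut-set bounds for broadcast networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salimi, Liu and Cui proved a family of network coding bounds that combine any number of cuts of a broadcast network. We give a short, self-contained proof of their theorem in full generality. The proof uses a single supermodular function, capacity minus entropy. The technical core of the original argument reduces to one application of ordinary uncrossing, at a set that maximizes this function. The same proof gives a more general bound, which is strictly stronger already for four sinks.

## 1. The theorem

A *broadcast network* is a finite directed acyclic graph with arc set $A$, arc capacities $C_a$, a source $s$, and sinks $t_1,\dots,t_K$. The source holds finitely many independent uniform messages $W_i$, $i\in I$. Sink $t_k$ demands the messages indexed by $I_k\subseteq I$.

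A code assigns a signal $X_a$ to each arc $a$. The signal is a function of the messages if $a$ leaves $s$, and otherwise a function of the signals entering the tail of $a$. Each sink decodes from the signals entering it. A rate tuple $(R_i)_{i\in I}$ is *achievable* if there are codes of block lengths $n\to\infty$ with $H(W_i)/n\to R_i$, with $\limsup H(X_a)/n\le C_a$, and with error probability tending to zero. This includes zero-error achievability.

For each $k\in[K]=\{1,\dots,K\}$, fix a *cut* $A_k\subseteq A$, that is, a set of arcs meeting every directed path from $s$ to $t_k$. Write
$$R(I')=\sum_{i\in I'}R_i,\qquad C(A')=\sum_{a\in A'}C_a .$$
For $V\subseteq[K]$ and $1\le r\le |V|$, let $A^{(r)}(V)$ be the set of arcs lying in $A_k$ for at least $r$ indices $k\in V$. Define $I^{(r)}(V)$ in the same way from the sets $I_k$.

**Theorem 1** (Salimi, Liu and Cui [1, Theorem 2]). *Let $G,U,T\subseteq[K]$ be nonempty, with $A^{(1)}(U)\subseteq A^{(1)}(G)$. Let $Q\subseteq\{2,\dots,|U|\}$. For each $q\in Q$, let $r_q\in[|T|]$ satisfy*
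$$A^{(q)}(U)\subseteq A^{(r_q)}(T)\quad\text{and}\quad I^{(q)}(U)\subseteq I^{(r_q)}(T).$$
*Then every achievable rate tuple satisfies*
$$
\begin{aligned}
&R(I^{(1)}(G))+\sum_{r\in\{2,\dots,|U|\}\setminus Q}R(I^{(r)}(U))+\sum_{q\in Q}\sum_{r=1}^{r_q}\alpha_Q(q,r)\,R(I^{(r)}(T))\\
&\quad\le C(A^{(1)}(G))+\sum_{r\in\{2,\dots,|U|\}\setminus Q}C(A^{(r)}(U))+\sum_{q\in Q}\sum_{r=1}^{r_q}\alpha_Q(q,r)\,C(A^{(r)}(T)),
\end{aligned}
\tag{1}
$$
*where $\alpha_Q(q,r)=0$ for $r\in Q$, and*
$$\alpha_Q(q,r)=\frac{\prod_{p\in Q,\ p<r}(p-1)\ \prod_{p\in Q,\ r<p\le r_q}p}{r_q\prod_{p\in Q,\ p\le r_q}(p-1)}\qquad\text{for } r\notin Q.$$

## 2. Previous work and what is new

Grokop and Tse [3] proved bounds of this kind for the three-sink combination network. Tian [4] treated the symmetric problem with any number of sinks. Theorem 1, for arbitrary broadcast networks, is the main theorem of [1], and the three-cut bounds and the corollaries in Section 4.1 of that paper are special cases of it. The journal version [2] presents the bounds through extremal inequalities for submodular functions. Salman and Varanasi [5] use them to determine further capacity regions.

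The simplest earlier proof of Theorem 1 that I know is the one in [1]. I did not have the text of [2], so the comparison and numbering below refer to [1].

That proof first develops three special inequalities, each in a submodular and a modular version: Lemma 1, Corollary 2 and Lemma 3. They rest on a long computation of set identities in Appendix A and a further argument in Appendix B. Section 4.2 applies them separately to entropy and to capacity to obtain an exchange inequality. It then produces the coefficients $\alpha_Q$ through weighted sums and telescoping products.

I keep the outline of [1], which is to start from the case $Q=\emptyset$ and exchange terms. The following parts are new.

1. **A direct proof of the exchange inequality** (Lemma 2 below). It takes a few lines and removes the need for all three special inequalities and both appendices.
2. **A one-step recursion for the coefficients** (Lemma 3), which replaces the summation identities.
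3. **A strictly stronger bound** with the same proof (Section 4).

Two ingredients are borrowed. Lemma 1 is the standard multiway submodular inequality [6, Theorem 2], which is also the starting point of [1]. I include its usual uncrossing proof, as found in [7, Section 4]. The device of adjoining a common set to every receiver's set before uncrossing appears in Tian's converse [4, Section V-A], where the adjoined set is a level set, and a version of it appears in [1, Corollary 2]. The simplification here comes from choosing the adjoined set to maximize capacity minus entropy.

The proof of Theorem 1 assumes only the basic properties of entropy and Fano's inequality.

## 3. Proof of Theorem 1

### The slack function

Let $E$ be the disjoint union of $A$ and $I$, and put $S_k=A_k\cup I_k$. For any nonempty $V\subseteq[K]$, write
$$V_r=A^{(r)}(V)\cup I^{(r)}(V).$$
Thus $V_r$ consists of the elements lying in $S_k$ for at least $r$ indices $k\in V$, and $V_1\supseteq V_2\supseteq\cdots$. The hypothesis on $r_q$ says that $U_q\subseteq T_{r_q}$.

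Fix an achievable rate tuple and a sequence of codes achieving it. All joint entropies are at most $H(W_I)=nR(I)+o(n)$. After passing to a subsequence, the limit
$$h(B)=\lim \tfrac1n H(X_{B\cap A},W_{B\cap I})$$
therefore exists for every $B\subseteq E$. We may assume that all capacities are finite: replacing an infinite capacity by $R(I)$ keeps the codes admissible and does not increase the right side of (1).

Define
$$g(B)=C(B\cap A)-h(B),\qquad d(B)=C(B\cap A)-R(B\cap I).$$
These functions have four properties.

* **(a)** $g(\emptyset)=0$, and $g(B)+g(B')\le g(B\cup B')+g(B\cap B')$. Indeed, capacity is additive and entropy is submodular.
* **(b)** $g\le d$. Indeed, $h(B)\ge h(B\cap I)=R(B\cap I)$, since the messages are independent.
* **(c)** Adding arcs to a set never decreases $g$. Indeed, a new arc $a$ raises the capacity term by $C_a$ and raises $h$ by at most $C_a$.
* **(d)** $g(B\cup S_k)=g(B\cup A_k)$. Indeed, the signals on the cut $A_k$ determine those entering $t_k$, so $H(W_{I_k}\mid X_{A_k})=o(n)$ by Fano's inequality.

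### Uncrossing

**Lemma 1.** *Let $B_1,\dots,B_N\subseteq E$, and let $L_r$ be the set of elements lying in at least $r$ of them. Then $\sum_{k=1}^N g(B_k)\le\sum_{r=1}^N g(L_r)$.*

*Proof.* While two of the sets are incomparable, replace them by their union and intersection. This preserves the number of sets containing each element, and by (a) it does not decrease $\sum_k g(B_k)$. It strictly increases $\sum_k|B_k|^2$, so the process stops. The final sets form a chain, whose $r$-th largest member must be $L_r$. ∎

For any $B\subseteq E$ and nonempty $V\subseteq[K]$, we obtain
$$|V|\,g(B)\ \le\ \sum_{k\in V}g(B\cup S_k)\ \le\ \sum_{r=1}^{|V|}g(B\cup V_r). \tag{2}$$
The first inequality follows from (c) and (d). The second is Lemma 1 for the sets $B\cup S_k$.

### The exchange inequality

Let $T\subseteq[K]$ be any nonempty set. For $1\le m\le|T|$, put
$$\mu_m=\frac1m\sum_{r=1}^m g(T_r).$$

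**Lemma 2.** *If $B\subseteq T_m$, then $g(B)\le\mu_m$.*

*Proof.* It suffices to treat a set $B$ that maximizes $g$ among the subsets of $T_m$. For $r\le m$ we have $B\cup T_r=T_r$. For $r>m$ we have $B\cup T_r\subseteq T_m$, so $g(B\cup T_r)\le g(B)$. Hence (2) gives
$$|T|\,g(B)\le m\mu_m+(|T|-m)\,g(B),$$
which is the claim. ∎

### The coefficients

For any $P\subseteq\{2,3,\dots\}$ and $1\le r\le m$, define
$$w_P(m,r)=\begin{cases}0,& r\in P,\\[2pt] \dfrac1m\displaystyle\prod_{p\in P,\ r<p\le m}\frac p{p-1},& r\notin P.\end{cases}$$
Cancelling the factors with $p<r$ in the definition of $\alpha_Q$ shows that $\alpha_Q(q,r)=w_Q(r_q,r)$.

**Lemma 3.** *Put $\nu_m=\sum_{r=1}^m w_P(m,r)\,g(T_r)$. Then $\mu_m\le\nu_m$ for $1\le m\le|T|$.*

*Proof.* We use induction on $m$. Since $1\notin P$, we have $\mu_1=\nu_1$. For $m\ge2$,
$$m\mu_m=(m-1)\mu_{m-1}+g(T_m).$$
If $m\notin P$, then $\nu_m$ satisfies the same recursion, so the inequality persists. If $m\in P$, then $\nu_m=\nu_{m-1}$. Since $T_m\subseteq T_{m-1}$, Lemma 2 gives $g(T_m)\le\mu_{m-1}$. Therefore $\mu_m\le\mu_{m-1}\le\nu_{m-1}=\nu_m$. ∎

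### Conclusion

Taking $B=\emptyset$ and $V=U$ in (2) gives
$$0\le\sum_{r=1}^{|U|}g(U_r). \tag{3}$$
By (c) and repeated use of (d),
$$g(U_1)=g(A^{(1)}(U))\le g(A^{(1)}(G))=g(G_1). \tag{4}$$
For $q\in Q$ we have $U_q\subseteq T_{r_q}$, so Lemmas 2 and 3 with $P=Q$ give
$$g(U_q)\le\sum_{r=1}^{r_q}\alpha_Q(q,r)\,g(T_r). \tag{5}$$
Substitute (4) and (5) into (3). All coefficients are nonnegative, so by (b) we may replace $g$ by $d$:
$$0\le d(G_1)+\sum_{r\in\{2,\dots,|U|\}\setminus Q}d(U_r)+\sum_{q\in Q}\sum_{r=1}^{r_q}\alpha_Q(q,r)\,d(T_r).$$
This is (1). ∎

## 4. A stronger bound from the same proof

This section is not needed for Theorem 1. Step (5) treats each $q$ separately, so each $q$ may use its own set of sinks and its own set $P$.

**Theorem 2.** *Let $G,U,Q$ be as in Theorem 1. For each $q\in Q$, choose a nonempty $T^q\subseteq[K]$, an integer $r_q\in[|T^q|]$ with $U_q\subseteq (T^q)_{r_q}$, and any $P_q\subseteq\{2,3,\dots\}$. Then every achievable rate tuple satisfies*
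$$0\le d(G_1)+\sum_{r\in\{2,\dots,|U|\}\setminus Q}d(U_r)+\sum_{q\in Q}\sum_{r=1}^{r_q}w_{P_q}(r_q,r)\,d\big((T^q)_r\big).$$

*Proof.* In step (5), apply Lemmas 2 and 3 with $T=T^q$ and $P=P_q$. The rest is unchanged. ∎

To see that this is a strict improvement, take the following combination network with four sinks. For each nonempty $J\subseteq[4]$ there are

* a node $v_J$, with a unit-capacity arc $a_J$ from $s$ to $v_J$;
* infinite-capacity arcs from $v_J$ to the sinks $t_k$, $k\in J$;
* a message of rate $R_J$, demanded by exactly those sinks.

For $1\le r\le|V|$, let $\chi_{V,r}(J)$ be $1$ if $|J\cap V|\ge r$ and $0$ otherwise. Apply Theorem 2 with the cuts $A_k=\{a_J:k\in J\}$ and
$$G=U=[4],\quad Q=\{2,3\},\quad T^2=[3],\quad T^3=[2],\quad r_2=r_3=1.$$
The required inclusions hold because every $J$ with $|J|\ge2$ meets $[3]$, and every $J$ with $|J|\ge3$ meets $[2]$. The resulting bound is
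$$\sum_J\varphi(J)R_J\le\sum_J\varphi(J)=42,\qquad \varphi=\chi_{[4],1}+\chi_{[3],1}+\chi_{[2],1}+\chi_{[4],4}. \tag{6}$$

**Proposition 3.** *In this network, some nonnegative rate tuple violates (6) but satisfies every instance of Theorem 1, for all choices of cuts and parameters.*

*Proof.* Suppose not. There are finitely many instances, and those with an infinite right side can be discarded. By linear programming duality, there are instances $\varphi_j\cdot R\le b_j$ and numbers $\lambda_j>0$ such that $\sum_j\lambda_j\varphi_j\ge\varphi$ coordinatewise and $\sum_j\lambda_jb_j\le42$.

The all-ones tuple $\mathbf 1$ is achievable by routing, so
$$42=\varphi\cdot\mathbf 1\le\sum_j\lambda_j\,\varphi_j\cdot\mathbf 1\le\sum_j\lambda_jb_j\le42.$$
Hence $\sum_j\lambda_j\varphi_j=\varphi$, and $b_j=\varphi_j\cdot\mathbf 1$ for every $j$.

*Which terms can occur.* By (1), each $\varphi_j$ is a nonnegative combination of the increasing functions $\chi_{V,r}$. Any $\chi=\chi_{V,r}$ with a positive coefficient must therefore satisfy $\chi(J)=\chi(J')$ whenever $J\subseteq J'$ and $\varphi(J)=\varphi(J')$. It follows that $\chi$ is constant on the proper subsets of $[4]$ that meet $\{1,2\}$, and that $\chi(\{3\})=\chi(\{3,4\})$.

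If $r\ge2$, then $\chi(\{1\})=0$. So $\chi$ vanishes on all triples, which forces $r=4$ and $V=[4]$. If $r=1$, then $\chi(\{1,v\})=1$ for $v\in V$. So $\chi(\{1\})=\chi(\{2\})=1$, which gives $V\supseteq\{1,2\}$, and the second condition excludes $V=\{1,2,4\}$. Thus each instance has the form
$$\varphi_j=x\,\chi_{[4],1}+y\,\chi_{[3],1}+z\,\chi_{[2],1}+u\,\chi_{[4],4}.$$

*The four coefficients are equal.* Writing sets as strings, let
$$F_1=\{4,\,123\},\qquad F_2=\{34,\,123,\,124\},\qquad F_3=\{123,\,124,\,134,\,234\}.$$
The family $F_\ell$ has $\ell+1$ members, and each sink index lies in exactly $\ell$ of them. Start from the routing solution and drop the messages indexed by $F_\ell$. Use the freed arcs to send $\ell$ more bits of the common message, together with their parity. Every sink receives $\ell$ of these $\ell+1$ bits and can decode.

The bound $\varphi_j\cdot R\le\varphi_j\cdot\mathbf 1$ holds for this code, so
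$$\ell\,\varphi_j([4])\le\sum_{J\in F_\ell}\varphi_j(J)\qquad(\ell=1,2,3).$$
For $\varphi$ these are the equalities $4=1+3$, $8=2+3+3$ and $12=3+3+3+3$. They are therefore equalities for every $\varphi_j$. This gives $u=x$, $2u=x+y$ and $3u=x+y+z$. Since $\varphi_j\ne0$, we conclude that $x=y=z=u>0$.

So the instance contains three distinct functions $\chi_{V,1}$. But (1) contains at most two, namely $\chi_{G,1}$ and $\chi_{T,1}$. This is a contradiction. ∎

Proposition 3 compares Theorem 2 with Theorem 1 only. I do not claim that (6) lies outside the general extremal-inequality framework of [2].
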